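# Wild quivers with infinitely many maximal green sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an acyclic quiver can have infinitely many maximal green sequences. This happens for every orientation of the nine-vertex tree $T_{2,4,5}$, of $E_{10}$, and of every tree containing one of them. For such a quiver on $n$ vertices, every integer $\ell\ge n$ is the length of a maximal green sequence. Thus, for almost all trees, finiteness fails and the No Gap Conjecture holds.

## 1. Introduction

Maximal green sequences were introduced by Keller [Ke]. For an acyclic quiver $Q$ they correspond, with the same lengths, to the finite maximal chains of torsion classes of representations of $Q$ [BDP, DK]. Write $\operatorname{Len}(Q)$ for the set of their lengths. Its minimum is the number of vertices [BDP]. It is bounded if and only if $Q$ has finitely many maximal green sequences.

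**The problem.** Does every acyclic quiver have only finitely many maximal green sequences? The study of this question goes back to Brüstle, Dupont and Pérotin [BDP]. Garver and Serhiyenko [GS] list finiteness as one of the two fundamental questions on maximal green sequences. Igusa and Zhou [IZ] record the wild case as open.

**Previous results.** Finiteness was known for:

- Dynkin quivers, affine quivers, and acyclic quivers with at most three vertices [BDP];
- quivers mutation equivalent to affine ones [BHIT];
- acyclic quivers that have finitely many maximal green sequences once their multiple arrows are deleted [IZ];
- domestic string algebras [GS].

The maximal length was computed in type $\widetilde A$ by Apruzzese and Igusa [AI], and in types $\widetilde D$ and $\widetilde E$ by Kase and Nakashima, who ask for its value for a general acyclic quiver [KN, Question 1.3]. The No Gap Conjecture of [BDP] says that $\operatorname{Len}(Q)$ is an interval of integers. Hermes and Igusa [HI] proved it for tame quivers. To my knowledge, no quiver with infinitely many maximal green sequences was known.

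**New results.** Let $T_{p,q,r}$ be the tree with three arms of $p-1$, $q-1$ and $r-1$ edges. Thus $T_{2,3,7}=E_{10}$. A full subquiver is *convex* if it contains every oriented path between two of its vertices.

**Theorem A.** *Let $Q$ be an acyclic quiver with $n$ vertices. Suppose it has a convex subquiver that is an orientation of $T_{2,4,5}$ or of $T_{2,3,7}$. Then*
$$\operatorname{Len}(Q)=\{n,n+1,n+2,\dots\}.$$
*In particular, $Q$ has infinitely many maximal green sequences and satisfies the No Gap Conjecture.*

A *double broom* is a path with any number of extra leaves attached at its second and penultimate vertices.

**Corollary B.** *The conclusion of Theorem A holds for every orientation of every tree of diameter at least $8$ that is not a double broom. The proportion of trees on $n$ vertices for which it holds in every orientation tends to $1$.*

**The idea.** The construction has an analogue in the Finiteness Theorem of [AI]. There, a single exchange of order on the critical line, called an essential pair, takes a green path past an infinite family of modules. It does so by confining the stable modules to a finite list.

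We make a similar cut among the regular modules of $T_{2,4,5}$. A regular module $L$ embeds in $\tau^4L$, which gives two nested torsion classes related by $\tau^4$. One further module cuts the interval between them in two, and each half is confined, up to finitely many modules, to a copy of $\operatorname{mod}E_8$. In affine type the obstacle is $\tau$-invariant and is passed once. Here the passage can be translated and repeated indefinitely. No theorem of [AI] is used in the proofs, and all computations can be checked by hand.

## 2. Chains of torsion classes

We work with finite-dimensional representations over an algebraically closed field $K$, and write $\operatorname{Ext}=\operatorname{Ext}^1$. We use the standard theory of hereditary algebras [ASS], in particular the following facts.

- The functor $\operatorname{Ext}(X,-)$ is right exact, so the modules it kills form a torsion class.
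- $\operatorname{Ext}(X,Y)\cong D\operatorname{Hom}(Y,\tau X)$ and $\operatorname{Hom}(X,\tau Y)\cong\operatorname{Hom}(\tau^{-1}X,Y)$.
- An indecomposable module receiving a nonzero map from a preinjective module is preinjective.

The simple, projective and injective modules at a vertex $v$ are $S_v,P_v,I_v$. The symbol $\perp$ refers to vanishing of Hom. The class $\mathcal X*\mathcal Y$ consists of the extensions with submodule in $\mathcal X$ and quotient in $\mathcal Y$.

A *chain* from $\mathcal U$ to $\mathcal V$ is a finite sequence of covering relations $\mathcal U\lessdot\dots\lessdot\mathcal V$ of torsion classes. Maximal green sequences are the chains from $0$ to $\operatorname{mod}Q$.

The *heart* of an interval $[\mathcal U,\mathcal V]$ is $\mathcal V\cap\mathcal U^\perp$. Call the interval *small* if its heart has finitely many indecomposables up to isomorphism. Subintervals of small intervals are small.

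**Lemma 2.1** (see [Ta]). *Let $\mathcal H$ be the heart of $[\mathcal U,\mathcal V]$.*

1. *A torsion class $\mathcal T$ in this interval is determined by $\mathcal T\cap\mathcal H$. Hence a small interval is finite, and the length of a chain in it is at most the number of indecomposables of $\mathcal H$.*
2. *Let $F$ be an equivalence from $\mathcal H$ to the heart of an interval $[\mathcal U',\mathcal V']$, possibly for another quiver. Suppose $F$ and its inverse preserve short exact sequences. Then $\mathcal T\mapsto\mathcal U'*F(\mathcal T\cap\mathcal H)$ is an isomorphism of intervals that preserves smallness of subintervals.*

*Proof.* The pair $(\mathcal X,\mathcal Y)=(\mathcal T\cap\mathcal H,\mathcal T^\perp\cap\mathcal H)$ satisfies $\operatorname{Hom}(\mathcal X,\mathcal Y)=0$ and $\mathcal H=\mathcal X*\mathcal Y$. Conversely, any such pair gives the torsion pair $(\mathcal U*\mathcal X,\mathcal Y*\mathcal V^\perp)$, because $\operatorname{mod}Q=\mathcal U*\mathcal H*\mathcal V^\perp$. These constructions are mutually inverse, and $F$ preserves such pairs. The heart of a subinterval $[\mathcal T_1,\mathcal T_2]$ is $\mathcal X_2\cap\mathcal Y_1$. ∎

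Two chains with the same ends are *linked* if they are related by a sequence of moves of the following kind: replace a segment lying in a small interval by another chain with the same ends.

Suppose $\mathcal T_0\subseteq\dots\subseteq\mathcal T_r$ and each $[\mathcal T_{i-1},\mathcal T_i]$ is small. Then chains from $\mathcal T_0$ to $\mathcal T_r$ through all the $\mathcal T_i$ exist and are linked to each other. Denote their linkage class by
$$\langle\mathcal T_0,\dots,\mathcal T_r\rangle .$$
Inserting an intermediate torsion class does not change this class. Linkage classes can be concatenated, and they can be transported by Lemma 2.1(2).

The next lemma is the polygon argument of [GM, HI].

**Lemma 2.2.** *The lengths of the chains in a linkage class form an interval of integers.*

*Proof.* It suffices to treat the chains from $\mathcal U$ to $\mathcal V$ when $[\mathcal U,\mathcal V]$ is small. Use induction on the size of this interval. For each cover $\mathcal U_i$ of $\mathcal U$ in it, the lengths of the chains through $\mathcal U_i$ form an interval $\Lambda_i$.

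For distinct covers $\mathcal U_i,\mathcal U_j$, the heart of $[\mathcal U,\mathcal U_i\vee\mathcal U_j]$ is a wide subcategory with two simple objects [AP]. It is hereditary and has finitely many indecomposables, so it has type $A_1\times A_1$ or $A_2$. This interval is therefore a square or a pentagon. Hence $\Lambda_i$ and $\Lambda_j$ contain elements differing by at most $1$. It follows that $\bigcup_i\Lambda_i$ is an interval. ∎

**Lemma 2.3.** *Let $Q'$ be a convex subquiver of an acyclic quiver $Q$, omitting $d$ vertices. Then $\operatorname{Len}(Q')+d\subseteq\operatorname{Len}(Q)$. In particular, if $Q$ has $n$ vertices and a convex subquiver of type $E_8$, then $\{n,\dots,n+112\}\subseteq\operatorname{Len}(Q)$.*

*Proof.* Let $D$ be the set of vertices outside $Q'$ that can be reached from $Q'$. Both $D$ and $D\cup Q'$ are closed under successors. The modules supported on these two sets form two torsion classes, and the interval between them has heart $\operatorname{mod}Q'$.

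Build up $D$ from the empty set, and $Q$ from $D\cup Q'$, one vertex at a time through successor-closed sets. This gives $d$ further covering relations.

A quiver of type $E_8$ has maximal green sequences of lengths $8$ and $120$ [BDP]. By Lemma 2.2 it has all lengths in between. ∎

## 3. Four modules over $T_{2,4,5}$

In Sections 3–5, $Q$ is the star with centre $o$ and arms
$$o\leftarrow a,\qquad o\leftarrow b_1\leftarrow b_2\leftarrow b_3,\qquad o\leftarrow c_1\leftarrow c_2\leftarrow c_3\leftarrow c_4 .$$
Deleting $b_3$ leaves $E_8$. Deleting $c_3$ leaves $E_7\sqcup A_1$.

If $M$ is indecomposable and $M_o\ne0$, then all structure maps of $M$ are injective. Indeed, a kernel on an arm would split off a summand supported on that arm.

Let $M(i,j,k)$ be the module with $K$ at $o$ and at the first $i,j,k$ vertices of the three arms, with identity maps, and zero elsewhere. For triples $l,l'$, let $s$ be the number of coordinates in which $l$ exceeds $l'$. A map $M(l)\to M(l')$ is determined at $o$. The projective resolution of $M(l)$ gives $\dim\operatorname{Hom}-\dim\operatorname{Ext}=1-s$. Thus
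$$
\operatorname{Hom}(M(l),M(l'))=\begin{cases}K&s=0,\\0&s>0,\end{cases}
\qquad \dim\operatorname{Ext}(M(l),M(l'))=\max(s-1,0). \tag{1}
$$
Our four modules are
$$P=M(0,0,3)=P_{c_3},\qquad L=M(0,1,3),\qquad L^+=M(0,1,4),\qquad J=M(1,2,2).$$
We have $P\subset L\subset L^+$, with $L/P=S_{b_1}$ and $L^+/L=S_{c_4}$.

### The translate

Let $\Psi$ be the inverse Coxeter transformation. It sends $\underline{\dim}\,M$ to $\underline{\dim}\,\tau^{-1}M$ for indecomposable noninjective $M$, and $\underline{\dim}\,I_v$ to $-\underline{\dim}\,P_v$. Reflecting from the leaves inward gives
$$(\Psi x)_o=2x_o-x_a-x_{b_3}-x_{c_4},\qquad(\Psi x)_v=x_{v^-}-x_{\operatorname{leaf}(v)}\quad(v\neq o). \tag{2}$$
Here $v^-$ is the neighbour of $v$ towards $o$, and $\operatorname{leaf}(v)$ is the end of its arm.

Since $Q$ is representation-infinite, $\Psi^m\underline{\dim}\,P_v\ge0$ for all $m\ge0$. If $M\neq0$ is preinjective, then $\Psi^m\underline{\dim}\,M$ has a negative entry for all large $m$.

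Let $\mathcal I$ be the torsion class of preinjective modules, and put $\mathcal A=\{M:M_o=0\}$. The indecomposables of $\mathcal A$ are the $17$ interval modules on the arms. By (2), $\tau^{-1}$ moves each of them towards its leaf until it is injective. So $\mathcal A\subseteq\mathcal I$ and $\tau^{-1}\mathcal A\subseteq\mathcal A$.

Exceptional modules are determined by their dimension vectors. So (2) shows that $\tau^{-1}$ acts as follows:
$$L^+\mapsto M(1,2,0)\mapsto M(0,3,1)\mapsto M(1,0,2)\mapsto L,$$
$$J\mapsto M(0,3,3)\mapsto M(1,0,4)\mapsto S_{b_1}\mapsto S_{b_2}\mapsto S_{b_3}=I_{b_3}.$$
Therefore
$$L^+=\tau^4L,\qquad J=\tau^5I_{b_3}. \tag{3}$$

Put $x_m=\Psi^m\underline{\dim}\,L$. Formula (2) gives the following table.

| $m$ | $o$ | $a$ | $b_1,b_2,b_3$ | $c_1,c_2,c_3,c_4$ |
|---|---|---|---|---|
| 0 | 1 | 0 | 1, 0, 0 | 1, 1, 1, 0 |
| 1 | 2 | 1 | 1, 1, 0 | 1, 1, 1, 1 |
| 2 | 2 | 1 | 2, 1, 1 | 1, 0, 0, 0 |
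| 3 | 2 | 1 | 1, 1, 0 | 2, 1, 0, 0 |
| 4 | 3 | 1 | 2, 1, 1 | 2, 2, 1, 0 |
| 5 | 4 | 2 | 2, 1, **0** | 3, 2, 2, 1 |
| 6 | 5 | 2 | 4, 2, 1 | 3, 2, 1, 1 |
| 7 | 6 | 3 | 4, 3, 1 | 4, 2, 1, **0** |
| 8 | 8 | 3 | 5, 3, 2 | 6, 4, 2, 1 |
| 9 | 10 | 5 | 6, 3, 1 | 7, 5, 3, 1 |
| 10 | 13 | 5 | 9, 5, 2 | 9, 6, 4, 2 |
| 11 | 17 | 8 | 11, 7, 3 | 11, 7, 4, 2 |

Since $x_1-x_{-3}=\underline{\dim}\,P_{c_4}$, we have $x_m\ge x_{m-4}$ for all $m\ge1$. Hence all entries of $x_m$ are positive for every $m\ge8$.

**Lemma 3.1.**

1. *$L$ is regular.*
2. *For $X\in\{P,L,L^+\}$, only finitely many indecomposable preinjective modules $I$ satisfy $\operatorname{Hom}(X,I)=0$.*
3. *Let $X\in\{P,L\}$, and let $I$ be indecomposable preinjective. If $\operatorname{Hom}(X,I)=0$ and $\operatorname{Hom}(I,J)\ne0$, then $I\cong J$.*

*Proof.* (1) The module $L$ is not preinjective, since $x_m\geq0$ for all $m\geq 0$. It is not preprojective, since $\operatorname{Hom}(L,\tau^4L)\ne0$ and the preprojective component is directed.

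(2) We have $\dim\operatorname{Hom}(L,\tau^mI_v)=(x_m)_v$ and $\dim\operatorname{Hom}(L^+,\tau^mI_v)=(x_{m-4})_v$. These are positive for large $m$. A module with no maps from $P$ is supported on $E_7\sqcup A_1$.

(3) First let $X=L$, and write $I=\tau^mI_v$. We have
$$\dim\operatorname{Hom}(I,J)=\dim(\tau^{-5}I)_{b_3},$$
so $m\ge5$. By the table, $I$ is $J$ or $\tau^7I_{c_4}$. The second case is impossible, because $\tau^2I_{c_4}=S_{c_2}$ vanishes at $b_3$.

Now let $X=P$. Since $\operatorname{Hom}(\mathcal A,J)=0$, we have $I_o\ne0$. The structure maps of $I$ are then injective, so $\operatorname{Hom}(S_{b_1},I)=0$. Hence $\operatorname{Hom}(L,I)=0$, and the first case applies. ∎

### Three extensions

For $X\in\{P,L,L^+\}$, formula (1) gives
$$\operatorname{Hom}(X,J)=0=\operatorname{Hom}(J,X),\qquad\dim\operatorname{Ext}(J,X)=1.$$
Define $N_X$ by the nonsplit sequence
$$\xi_X:\quad0\to X\to N_X\to J\to0 .$$
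As a nonsplit extension of Hom-orthogonal bricks, $N_X$ is indecomposable.

We have $\operatorname{Hom}(J,S_{b_1})=0=\operatorname{Hom}(J,S_{c_4})$. So the inclusions $P\subset L\subset L^+$ induce injections on $\operatorname{Ext}(J,-)$. Taking pushouts gives $N_P\subset N_L\subset N_{L^+}$.

**Lemma 3.2.** *No $N_X$ is preinjective. Consequently $\operatorname{Ext}(N_X,\mathcal I)=0$.*

*Proof.* By these inclusions it suffices to treat $N_{L^+}$. Let $z$ be its dimension vector. By (3), $\Psi^5z=x_1+\underline{\dim}\,S_{b_3}$. Thus, in the column order of the table,
$$
\begin{aligned}
\Psi^5z&=(2;\,1;\,1,1,1;\,1,1,1,1),\\
\Psi^6z&=(1;\,1;\,1,0,0;\,1,0,0,0),\\
\Psi^7z&=(1;\,0;\,1,1,0;\,1,1,0,0),\\
\Psi^8z&=(2;\,1;\,1,1,1;\,1,1,1,0),\\
\Psi^9z&=(2;\,1;\,1,0,0;\,2,1,1,1)=\Psi^6z+\underline{\dim}\,P_{c_4}.
\end{aligned}
$$
By induction, $\Psi^mz\ge0$ for all $m\ge6$. ∎

## 4. The cut

For a module $R$, define two torsion classes $G(R)\subseteq T(R)$:

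- $G(R)$ is the smallest torsion class containing $R$ and $\mathcal A$;
- $T(R)$ is the smallest torsion class containing $R$ and $\mathcal I$.

Every nonzero module in $T(R)$ receives a nonzero map from $R$ or from $\mathcal I$. Applying this to indecomposable summands gives
$$M\in T(R)\text{ and }\operatorname{Hom}(R,M)=0\quad\Longrightarrow\quad M\in\mathcal I. \tag{4}$$

**Lemma 4.1.** *Let $X\in\{P,L,L^+\}$. Then $G(X\oplus N_X)$ has at most $80$ indecomposables, and $[G(X),T(X)]$ is small.*

*Proof.* The modules for which $M_{c_2}\to M_o$ is surjective form a torsion class. It contains $\mathcal A$, $X$ and $J$, and hence $G(X\oplus N_X)$. An indecomposable in it that is not in $\mathcal A$ has $M_{c_2}\cong M_{c_1}\cong M_o$. Contracting these two arrows identifies it with an indecomposable of type $E_7$. So there are at most $17+63$ indecomposables.

The second assertion follows from (4) and Lemma 3.1(2). ∎

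The following proposition is the main step.

**Proposition 4.2.** *Let $(X,Y)$ be $(P,L)$ or $(L,L^+)$, and put $N=N_X$. Then the intervals*
$$[\,G(Y),\,T(Y\oplus N)\,]\qquad\text{and}\qquad[\,G(Y\oplus N),\,T(X)\,]$$
*are both small.*

*Proof.* Both $Y$ and $N$ lie in $T(X)$, since $Y/X$ and $N/X$ are preinjective.

For fixed $m$, only finitely many indecomposables $M$ satisfy $\operatorname{Hom}(M,\tau^mI_{b_3})=0$. Indeed, for such $M$ the module $\tau^{-m}M$ is zero or is an indecomposable supported on $E_8$. By (3), it therefore suffices to prove that $\operatorname{Hom}(-,\tau J)$ vanishes on the first heart and that $\operatorname{Hom}(-,J)$ vanishes on the second.

*The first heart.* Put $Z=N_Y$. We check that $\operatorname{Ext}(Z,-)$ vanishes on the generators of $T(Y\oplus N)$.

- It vanishes on $\mathcal I$ by Lemma 3.2.
- The connecting map $\operatorname{Hom}(Y,Y)\to\operatorname{Ext}(J,Y)$ of $\xi_Y$ is onto, and $\operatorname{Ext}(Y,Y)=0$. Hence $\operatorname{Ext}(Z,Y)=0$.
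- The connecting map $\operatorname{Hom}(J,J)\to\operatorname{Ext}(J,X)$ of $\xi_X$ is onto, and $\operatorname{Ext}(J,J)=0$. Hence $\operatorname{Ext}(J,N)=0$. By (1), $\operatorname{Ext}(Y,X)=0=\operatorname{Ext}(Y,J)$, so $\operatorname{Ext}(Y,N)=0$. Together these give $\operatorname{Ext}(Z,N)=0$.

Thus $\operatorname{Ext}(Z,-)$ vanishes on $T(Y\oplus N)$. For $M$ in the first heart, $\xi_Y$ gives an exact sequence
$$0=\operatorname{Hom}(Y,M)\to\operatorname{Ext}(J,M)\to\operatorname{Ext}(Z,M)=0.$$
So $\operatorname{Hom}(M,\tau J)\cong D\operatorname{Ext}(J,M)=0$.

*The second heart.* Let $M\in T(X)$ satisfy $\operatorname{Hom}(N,M)=0$. Let $tM$ be the sum of the images of all maps $X\to M$, and put $C=M/tM$.

Choose a surjection $X^d\to tM$. Since $X$ is rigid, $\operatorname{Ext}(X,tM)=0$. So every map $X\to C$ lifts to $M$, and is therefore zero. By (4), $C$ is preinjective.

Suppose $\operatorname{Hom}(M,J)\ne0$. Since $\operatorname{Hom}(X,J)=0$, we get $\operatorname{Hom}(C,J)\ne0$. By Lemma 3.1(3), $J$ is a direct summand of $C$. Its preimage $M'\subseteq M$ gives an extension
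$$\eta:\quad0\to tM\to M'\to J\to0 .$$
The map $\operatorname{Ext}(J,X^d)\to\operatorname{Ext}(J,tM)$ is onto, and $\operatorname{Ext}(J,X)$ is spanned by $\xi_X$. Hence $\eta=f_*\xi_X$ for some $f\colon X\to tM$. This gives a map $N\to M'$ inducing the identity on $J$, which contradicts $\operatorname{Hom}(N,M)=0$. ∎

## 5. A chain that reproduces itself

For $X\in\{P,L,L^+\}$, Lemma 4.1 allows us to define the linkage class
$$\gamma(X)=\langle\mathcal A,\,G(X),\,T(X)\rangle .$$

Let $(X,Y)$ and $N$ be as in Proposition 4.2. We have $G(Y)\subseteq G(X)$, because $Y/X\in\mathcal A$. In the following computation, every interval between consecutive terms is small by Lemma 4.1 or Proposition 4.2. Successive expressions have a common refinement, so they are equal:
$$
\begin{aligned}
\gamma(X)&=\langle\mathcal A,\,G(X\oplus N),\,T(X)\rangle\\
&=\langle\mathcal A,\,G(Y\oplus N),\,T(X)\rangle\\
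&=\langle\mathcal A,\,G(Y),\,T(Y\oplus N),\,T(X)\rangle\\
&=\langle\mathcal A,\,G(Y),\,T(Y),\,T(Y\oplus N),\,T(X)\rangle .
\end{aligned}
$$
Putting $\beta_X=\langle T(Y),T(Y\oplus N),T(X)\rangle$, we obtain
$$\gamma(P)=\gamma(L)\cdot\beta_P,\qquad\gamma(L)=\gamma(L^+)\cdot\beta_L. \tag{5}$$

The functor $\tau$ is an exact equivalence from the modules without projective summands to the modules without injective summands. By Lemma 2.1(2), the rule
$$\Theta(\mathcal T)=\operatorname{add}\bigl(\tau\mathcal T\cup\{\text{injective modules}\}\bigr)$$
is an order isomorphism from the torsion classes containing no nonzero projective to those containing all injectives. It preserves chains, their lengths, and linkage.

We have $\Theta\mathcal I=\mathcal I$, and hence $\Theta T(R)=T(\tau R)$ for regular $R$. Since $L$ is regular, $T(L)$ contains no nonzero preprojective module. So all positive powers of $\Theta$ are defined on $[0,T(L)]$.

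**Proposition 5.1.** *The classes $\gamma(L)$ and $\gamma(P)$ contain arbitrarily long chains.*

*Proof.* Since $\tau^{-1}\mathcal A\subseteq\mathcal A$, we have $\mathcal A\subseteq\Theta^4\mathcal A$. The inclusion is strict, since $\Theta$ increases the number of indecomposables by nine.

The class $\Theta^4G(L)$ has finitely many indecomposables. It contains $\mathcal A$ and $L^+=\tau^4L$, and it lies in $\Theta^4T(L)=T(L^+)$. Therefore
$$\gamma(L^+)=\langle\mathcal A,\,\Theta^4G(L),\,\Theta^4T(L)\rangle=\alpha\cdot\Theta^4\gamma(L),\qquad\text{where }\alpha=\langle\mathcal A,\Theta^4\mathcal A\rangle .$$
Together with (5), this gives
$$\boxed{\ \gamma(L)=\alpha\cdot\Theta^4\gamma(L)\cdot\beta_L\ }$$
So from any chain in $\gamma(L)$ we obtain a strictly longer chain in $\gamma(L)$. The claim for $\gamma(P)$ follows from (5). ∎

The intervals $[0,\mathcal A]$ and $[T(P),\operatorname{mod}Q]$ are small, the second because its heart is supported on $E_7\sqcup A_1$. Thus **$Q$ has infinitely many maximal green sequences.** It remains to treat the other quivers in Theorem A and to find all the lengths.

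## 6. All orientations of $T_{2,4,5}$

**Proposition 6.1.** *Every orientation $Q'$ of $T_{2,4,5}$ has $\operatorname{Len}(Q')=\{9,10,11,\dots\}$.*

*Proof.* For an orientation $Q'$, let $P'$ be the projective at $c_3$, and define $T(P')$ as before. Let $\mathcal A'$ be the class of preinjective modules vanishing at $o$. The interval $[\operatorname{Fac}P',\operatorname{mod}Q']$ has heart of type $E_7\sqcup A_1$. It is therefore small and has a chain of length $8$.

For $\mathcal B\in\{0,\mathcal A'\}$, a *witness over $\mathcal B$* is a torsion class $\mathcal G$ such that:

- $\mathcal G$ has finitely many indecomposables, $P'\in\mathcal G$, and $\mathcal B\subseteq\mathcal G\subseteq T(P')$;
- $\langle\mathcal B,\mathcal G,T(P')\rangle$ contains arbitrarily long chains.

A witness over $\mathcal A'$ is also a witness over $0$. For $Q$, the class $G(P)$ is a witness over $\mathcal A$ with at most $80$ indecomposables.

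We move witnesses by reflection functors (compare [KN, §3]). Reflection at a sink or source $u$ is an exact equivalence between the modules with no summand $S_u$ over the two quivers, so Lemma 2.1(2) applies. On these modules it preserves preinjectivity. It also preserves the projective at $v$ and the dimension at $v$, for each $v\ne u$. We use two consequences.

*Sources.* Let $u\notin\{o,c_3\}$ be a source of $Q'$, and let $Q''$ be the reflected quiver. Then $S_u\in\mathcal A'$. The isomorphism
$$[\operatorname{add}S_u,\operatorname{mod}Q']\cong[0,{}^\perp S_u'']$$
sends $\mathcal A'$ to $\mathcal A''$ and $T(P')$ to $T(P'')$. So it sends a witness over $\mathcal A'$ to a witness over $\mathcal A''$ with one fewer indecomposable.

*Sinks.* Let $u\ne c_3$ be a sink of $Q'$. Then $T(P')\subseteq{}^\perp S_u$. The isomorphism
$$[0,{}^\perp S_u]\cong[\operatorname{add}S''_u,\operatorname{mod}Q'']$$
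sends $T(P')$ to $T(P'')$. After prefixing the cover $0\lessdot\operatorname{add}S_u''$, it sends a witness over $0$ to a witness over $0$ with one more indecomposable.

Starting from $Q$, reflect successively at the sources
$$a,\ c_4,\ b_3,\ b_2,\ b_1,\ b_3,\ b_2,\ b_3.$$
This gives the orientation $Q^*$ in which all arrows point away from $c_3$. So $Q^*$ has a witness over $0$ with at most $80$ indecomposables.

Every orientation $Q'$ is reached from $Q^*$ by at most $26$ sink reflections at vertices other than $c_3$. To see this, give each edge the weight equal to the number of vertices it separates from $c_3$. The weights sum to $26$. Let $w(Q')$ be the total weight of the arrows pointing towards $c_3$. If $Q'\ne Q^*$, then $Q'$ has a source other than $c_3$, and reflecting there lowers $w$ by one. Reversing these reflections proves the claim.

Thus $Q'$ has a witness $\mathcal G$ over $0$ with at most $106$ indecomposables. The linkage class
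$$\langle0,\mathcal G,T(P'),\operatorname{mod}Q'\rangle=\langle0,\operatorname{Fac}P',\operatorname{mod}Q'\rangle$$
contains arbitrarily long chains. It also contains one of length at most $106+8$. By Lemma 2.2, every length $\ge114$ occurs. Lemma 2.3 supplies the lengths $9,\dots,121$. ∎

## 7. The tree $E_{10}$ and the main results

For an exceptional module $X$, put
$$\mathcal W(X)=\{M:\operatorname{Hom}(X,M)=0=\operatorname{Ext}(X,M)\}.$$
We use two facts from [GL]. First, $\mathcal W(X)$ is a wide subcategory equivalent to the representations of an acyclic quiver with one vertex fewer. Second, if the quiver has type $\widetilde E_8$ and $X$ is simple regular in the tube of rank $5$, then $\mathcal W(X)$ has tubular type $(2,3,4)$, that is, type $\widetilde E_7$.

**Proposition 7.1.** *Every orientation $\Delta$ of $T_{2,3,7}$ has $\operatorname{Len}(\Delta)=\{10,11,12,\dots\}$.*

*Proof.* Let $\infty$ be the leaf of the long arm, and let $e$ be its neighbour. Then $\Delta_0=\Delta\setminus\{\infty\}$ has type $\widetilde E_8$, and its null root $\delta$ has $\delta_e=1$. The quiver $\Delta_1=\Delta_0\setminus\{e\}$ has type $E_8$.

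The five simple regular $\Delta_0$-modules in the tube of rank $5$ have dimension vectors summing to $\delta$. So only one of them is nonzero at $e$. Choose $X$ among them such that $X$ and $\tau_{\Delta_0}X$ both vanish at $e$.

The Coxeter transformation of $\Delta$ is that of $\Delta_0$, composed on one side with the reflection at $\infty$. This reflection fixes the vectors supported on $\Delta_1$. Hence $\tau X=\tau_\Delta X$ is also supported on $\Delta_1$. Consider the torsion classes
$$0\subseteq\operatorname{Fac}X\subseteq{}^\perp(\tau X)\subseteq\operatorname{mod}\Delta. \tag{6}$$
The first and third hearts lie in $\operatorname{mod}\Delta_1$. The middle heart is $\mathcal W(X)$, which we now identify.

Let $B_1,\dots,B_8$ be the simple objects of $\mathcal W_0=\mathcal W(X)\cap\operatorname{mod}\Delta_0$, which has type $\widetilde E_7$. A homogeneous simple regular $\Delta_0$-module is a nonrigid brick in $\mathcal W_0$. So its class in $\mathcal W_0$ is the null root $\delta'$ of $\widetilde E_7$, and
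$$1=\delta_e=\sum_i\delta_i'\dim(B_i)_e .$$
Thus exactly one $B_i$ is nonzero at $e$, and it has $\dim(B_i)_e=\delta'_i=1$. It therefore corresponds to the end of a long arm of $\widetilde E_7$.

Since $X$ vanishes at $e$ and $\infty$, we have $S_\infty\in\mathcal W(X)$. Every $\Delta$-module is an extension, in one order or the other, of its restriction to $\Delta_0$ and copies of $S_\infty$. So the simple objects of $\mathcal W(X)$ are $B_1,\dots,B_8,S_\infty$. The number of arrows between $S_\infty$ and $B_j$ in its quiver is $\dim(B_j)_e$. Hence this quiver is an orientation of $T_{2,4,5}$.

The three hearts in (6) have no indecomposable in common. Seven of the $B_j$ are among the $120$ indecomposables of $\Delta_1$. So chains in the first and third intervals have total length $r\le113$. By Proposition 6.1, every length $\ge r+9$ occurs, and in particular every length $\ge122$. Lemma 2.3 supplies the lengths $10,\dots,122$. ∎

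**Proof of Theorem A.** Combine Propositions 6.1 and 7.1 with Lemma 2.3. No maximal green sequence is shorter than $n$ [BDP]. ∎

**Proof of Corollary B.** A subtree of an oriented tree is convex. Let $v_0,\dots,v_d$ be a longest path, with $d\ge8$. If the tree is not a double broom, then some $v_i$ with $2\le i\le d-2$ has a third neighbour. We may assume $i\le d/2$. If $i=2$, the tree contains $T_{2,3,7}$. If $i\ge3$, it contains $T_{2,4,5}$.

The last assertion follows from Schwenk's theorem [Sch] that the proportion of trees on $n$ vertices containing a fixed tree tends to $1$. ∎

**What remains open.** We do not classify the acyclic quivers with finitely many maximal green sequences, and we do not claim that nine vertices is the minimum for an infinite example. Among the wild trees $T_{p,q,r}$, Theorem A leaves exactly five undecided: $T_{3,3,4}$, $T_{3,3,5}$, $T_{3,3,6}$, $T_{3,4,4}$ and $T_{4,4,4}$. The No Gap Conjecture for arbitrary acyclic quivers is not settled here.
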